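\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\subl}[1]{\subsection{}\label{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\bu}{\mathbf U}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bn}{\mathbf N}
\newcommand{\bc}{\mathbf C}
\newcommand{\bk}{\mathbf k}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\form}[2]{(#1\,\vert\,#2)}

\begin{document}

\title[Integrable modules over quantum affine algebras]
{Simple integrable modules over quantum affine algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
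Chari and Greenstein showed that a simple integrable module with
finite-dimensional weight spaces over an untwisted quantum affine algebra is
a highest weight module, a lowest weight module, or a component of a quantum
loop module. We give a short proof of this theorem and of the accompanying
decomposition of loop modules. At every level, the weights of the module are
controlled by a single weight that does not occur in it.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of the classification, due to Chari and
Greenstein~\cite{CG}, of simple integrable modules with finite-dimensional
weight spaces over an untwisted quantum affine algebra. The canonical central
element acts on such a module by~$q^r$, where the integer~$r$ is called the
level. Highest weight modules provide examples of positive level, and their
graded duals examples of negative level. At level zero, one starts from a
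finite-dimensional simple module~$M$ over the quantum loop algebra and forms
the loop module $L(M)=M\otimes\bk[t,t^{-1}]$, which is a direct sum of simple
modules. The theorem says that there are no other examples.

For affine Lie algebras the result goes back to Chari~\cite{Cint} and
Chari and Pressley~\cite{CPnew}. The case of non-zero level was revisited
in~\cite{R} and~\cite[Proposition~7.1]{RF}. Recently Huang and
Luo~\cite[Theorem~11.2]{HL} recovered the classical list within a
classification that also covers non-integrable modules. In the quantum case,
the proof in~\cite{CG} first finds a weight that is maximal in the directions
of the finite root system, using complete reducibility and the characters of
simple modules in finite type. At positive level it continues with several
inductions, the triangular decomposition of~\cite{BCP}, and complete
reducibility of integrable modules in category~$\mathcal O$. At level zero it
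classifies the integrable graded $\ell$-highest weight modules, and it
decomposes~$L(M)$ by means of an irreducibility theorem for tensor
products~\cite{C}.

Our proof needs none of these steps. One finite-dimensional weight space
forces some element~$\nu$ of the relevant coset of the root lattice not to be
a weight. After moving~$\nu$ to the dominant chamber, one sees that nothing
above~$\nu$ is a weight either. At positive level this produces a highest
weight. At level zero it shows that there are finitely many weights modulo
the imaginary root~$\delta$, and a finite-dimensional quotient~$M$ is then
easy to construct. The representation theory involved is that of
$\bu_q(\mathfrak{sl}_2)$, together with the fact that Drinfeld's generators
can be reordered. The parametrization of finite-dimensional simple modules
by polynomials, which enters the statement of the theorem, is used only to
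identify the module~$M$ after it has been constructed.

Section~\ref{P} fixes notation and collects what we need from rank one.
In Section~\ref{QL} we decompose loop modules (Theorem~\ref{loop}, which
is~\cite[Theorem~1]{CG}). We find a simple submodule from a
finite-dimensional subspace that meets every non-zero submodule, as
in~\cite[Theorem~2.5]{HL} for Lie algebras. The subspace comes from
translations in the affine Weyl group, which serve a similar purpose
in~\cite[Sections~3 and~4]{CG2}.

Section~\ref{C} contains the classification (Theorem~\ref{main}, which
is~\cite[Theorem~5]{CG}). The main simplification is Proposition~\ref{C20}.
It rests on the classical descent argument for saturated sets of
weights~\cite[13.4]{H}, applied to a missing weight before any highest weight
is known to exist. Missing weights are also the starting point in the study
of non-dense modules~\cite{F}. At level zero we extend a shift of the top
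weight spaces to an automorphism~$z$ and pass to the quotient by~$z-1$. This
mechanism is known: see~\cite[Sections~2 and~7]{HL} for affine Lie algebras,
and~\cite[Section~3]{EK} for the quotient construction over a general graded
algebra.

\section{Preliminaries}\label{P}

We write $\bn=\{0,1,2,\dots\}$. The ground field~$\bk$ is either an extension
of~$\bc(q)$, with~$q$ an indeterminate, or~$\bc$, with $q\in\bc^\times$ not a
root of unity.

\subl{P10}
Let $\mathfrak g$ be a finite-dimensional complex simple Lie algebra with
simple roots~$\alpha_i$ and fundamental weights~$\varpi_i$, where
$i\in I=\{1,\dots,n\}$. Its Weyl group, root lattice, weight lattice and set
of dominant weights are denoted by $W$, $Q$, $P$ and~$P^+$, and
$Q^+=\sum_{i\in I}\bn\alpha_i$. The corresponding objects for the untwisted
affine algebra carry a hat. Thus $\hat I=I\cup\{0\}$ and
$\alpha_0=\delta-\theta$, where~$\theta$ is the highest root, so that
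$\delta=\sum_{i\in\hat I}r_i\alpha_i$ with all $r_i>0$. We have
$$
\wh Q=Q\oplus\bz\delta,\qquad \wh P=P\oplus\bz\omega_0\oplus\bz\delta,
$$
where~$\omega_0$ is the fundamental weight of the node~$0$. For
$\mu\in\wh P$, let~$\bar\mu$ be its component in~$P$ and~$\deg\mu$ the
coefficient of~$\delta$. For rational~$k_i$, put
$\hgt\sum_ik_i\alpha_i=\sum_ik_i$.

The invariant form is normalized so that short roots have square length~$2$.
It is positive definite on~$P$, and~$\delta$ is orthogonal to
$P\oplus\bz\delta$. The \emph{level} $\form\mu\delta$ of~$\mu$ is constant on
each coset of~$\wh Q$ in~$\wh P$, and each coset is $\wh W$-stable. Put
$\mu(\alpha_i^\vee)=2\form\mu{\alpha_i}/\form{\alpha_i}{\alpha_i}$, and
write~$s_\beta$ for the reflection in a real root~$\beta$. We use three
standard facts.

\smallskip\noindent
$1^\circ$. The real roots, that is, the $\wh W$-conjugates of the simple
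roots, are the elements $\alpha+k\delta$ with~$\alpha$ a root
of~$\mathfrak g$ and $k\in\bz$ \cite[Proposition~6.3]{K}.

\smallskip\noindent
$2^\circ$. If $\mu\in\wh P$ has positive level, then $\wh W\mu$ contains a
dominant weight, which lies in $\mu+\wh Q^+$
\cite[Propositions~3.12 and~5.8]{K}.

\smallskip\noindent
$3^\circ$. In the expansion of~$\varpi_i$ in the $\alpha_j$, $j\in I$, all
coefficients are strictly positive \cite[Theorem~4.3]{K}.

\subl{P20}
Let $\wh\bu_q$ be the quantum affine algebra over~$\bk$. It is generated by
the Chevalley generators $E_i$, $F_i$, $K_i^{\pm1}$, $i\in\hat I$, the degree
operators~$D^{\pm1}$, and a central square root~$C^{1/2}$ of
$C=\prod_{i\in\hat I}K_i^{r_i}$. It is graded by~$\wh Q$, with $E_i$ and~$F_i$
of weights $\alpha_i$ and~$-\alpha_i$.

All modules are of type~$1$. This means that
$V=\bigoplus_{\mu\in\wh P}V_\mu$, where $K_i$ and~$D$ act on~$V_\mu$ by
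$q^{\form\mu{\alpha_i}}$ and~$q^{\deg\mu}$. As usual, $C^{1/2}$ is normalized
to act on~$V_\mu$ by $q^{\form\mu\delta/2}$, a square root of~$q$ being fixed
when odd levels occur. (The other sign is obtained by twisting with the
automorphism $C^{1/2}\mapsto-C^{1/2}$ that fixes the remaining generators.)
Put $\Omega(V)=\{\mu:V_\mu\ne0\}$. The module~$V$ is \emph{integrable} if all
$E_i$ and~$F_i$ are locally nilpotent on it.

If~$V$ is simple, then~$\Omega(V)$ lies in one coset of~$\wh Q$, and~$C$ acts
by~$q^r$, where~$r$ is the level of this coset. For $\lambda\in\wh P^+$,
let~$\wh V(\lambda)$ be the unique simple module containing a non-zero vector
of weight~$\lambda$ killed by all the~$E_i$. Its graded
dual~$\wh V(\lambda)^\#$ is the unique simple module containing a non-zero
vector of weight~$-\lambda$ killed by all the~$F_i$
(cf.~\cite[3.4 and~3.5]{L}).

\subl{P30}
Put $\bu_q^e=\wh\bu_q/(C^{1/2}-1)$. The quantum loop algebra~$\bu_q$ is its
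subalgebra generated by $E_i$, $F_i$, $K_i^{\pm1}$, $i\in\hat I$. Modules
over~$\bu_q$ have their weights in~$P$. If~$w$ is a weight vector in a
$\bu_q^e$-module, then $\bu_q^ew=\bu_qw$.

By~\cite{Be}, the algebra~$\bu_q$ is also generated by the~$K_i^{\pm1}$ and
by Drinfeld's elements~$x^\pm_{i,k}$, of weight $\pm\alpha_i+k\delta$,
and~$h_{i,l}$, of weight~$l\delta$. Here $i\in I$, $k,l\in\bz$ and $l\ne0$.
The subalgebra~$\bu_q(0)$ generated by the $K_i^{\pm1}$ and~$h_{i,l}$ is
commutative, and
$$
[h_{i,l},x^\pm_{j,k}]\in\bk\,x^\pm_{j,k+l},\qquad
[x^+_{i,k},x^-_{j,k'}]\in\bu_q(0).
$$
Let $\bu_q(>)$ and~$\bu_q(<)$ be generated by the~$x^+_{i,k}$ and
the~$x^-_{i,k}$ respectively. Reordering monomials by these relations gives
\begin{equation}\label{tri}
\bu_q=\bu_q(<)\,\bu_q(0)\,\bu_q(>).
\end{equation}

\subl{P40}
Define elements $P_{i,\pm k}$ of weight $\pm k\delta$ by
$$
P_i^\pm(u)=\sum_{k\ge0}P_{i,\pm k}u^k
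=\exp\Big(-\sum_{k\ge1}\frac{q^{\pm k}h_{i,\pm k}}{[k]_i}\,u^k\Big),
$$
where $[k]_i=(q_i^k-q_i^{-k})/(q_i-q_i^{-1})$ and
$q_i=q^{\form{\alpha_i}{\alpha_i}/2}$. Together with the~$K_i^{\pm1}$ they
generate~$\bu_q(0)$.

Let $\bpi=(\pi_1,\dots,\pi_n)$ be an $n$-tuple of polynomials in~$\bk[u]$ with
constant term~$1$. Put $\lambda_\bpi=\sum_i(\deg\pi_i)\varpi_i$ and
$\pi_i^+=\pi_i$, and let~$\pi_i^-$ be the scalar multiple of
$u^{\deg\pi_i}\pi_i(u^{-1})$ with constant term~$1$. Denote by~$V(\bpi)$ the
simple $\bu_q$-module generated by a vector~$v_\bpi$ of weight~$\lambda_\bpi$
such that
$$
x^+_{i,k}v_\bpi=0,\qquad P_i^\pm(u)v_\bpi=\pi_i^\pm(u)v_\bpi
\qquad(i\in I,\ k\in\bz).
$$
By~\eqref{tri}, $v_\bpi$ spans its weight space.

\begin{thm}[Chari and Pressley \cite{CP,CPweyl}]\label{fd}
The modules~$V(\bpi)$ are finite-dimensional. If\/~$\bk$ is algebraically
closed, every finite-dimensional simple $\bu_q$-module is isomorphic to one
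of them.
\end{thm}

\subl{P50}
We now record the consequences of the representation theory
of~$\bu_q(\mathfrak{sl}_2)$.

\begin{defn}
A subset~$\Omega$ of~$\wh P$ is \emph{saturated} if it is $\wh W$-stable and
if $\mu-\beta\in\Omega$ whenever $\mu\in\Omega$ and~$\beta$ is a real root
with $\form\mu\beta>0$.
\end{defn}

\begin{lem}
Let~$V$ be an integrable $\wh\bu_q$-module.
\begin{enumerate}
\item The set~$\Omega(V)$ is saturated.
\item If $\mu\in\wh P$ and $\dim V_\mu<\infty$, then
$\mu+k\alpha_1\notin\Omega(V)$ for all large~$k$.
\item Let $0\ne\lambda\in P$. There is an integer $p>0$, depending only
on~$\lambda$, such that the set $\{k\in\bz:\lambda+k\delta\in\Omega(V)\}$ is
stable under adding~$\pm p$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $i\in\hat I$ and $\nu\in\wh P$. Over the copy
of~$\bu_{q_i}(\mathfrak{sl}_2)$ generated by $E_i$, $F_i$, $K_i^{\pm1}$, the
module $\bigoplus_kV_{\nu+k\alpha_i}$ is locally finite. It is therefore a
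direct sum of finite-dimensional simple modules~\cite[Chapter~2]{Ja}. Hence,
if $a=\nu(\alpha_i^\vee)\ge0$, the maps
\begin{equation}\label{sl2}
F_i^a:V_\nu\longrightarrow V_{\nu-a\alpha_i},\qquad
E_i^a:V_{\nu-a\alpha_i}\longrightarrow V_\nu
\end{equation}
are bijective, since this is so in each simple summand.

(i) By~\eqref{sl2}, the set~$\Omega(V)$ is $\wh W$-stable, and~$F_i$ is
injective on~$V_\nu$ when $a>0$. This gives the required property for simple
roots~$\beta$, and by conjugation for all real roots.

(ii) Take $i=1$ and $\nu=\mu+k\alpha_1$. For large~$k$ we have
$a=\mu(\alpha_1^\vee)+2k\ge k$, so the second map in~\eqref{sl2} factors
through~$V_\mu$. Thus $V_\nu=E_1^kV_\mu$. This is zero for large~$k$,
because~$E_1$ is locally nilpotent and $\dim V_\mu<\infty$.

(iii) Choose $i\in I$ with $b=\lambda(\alpha_i^\vee)\ne0$. The element
$s_{\alpha_i}s_{\alpha_i-\delta}$ of~$\wh W$ sends $\lambda+k\delta$ to
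$\lambda+(k+b)\delta$. Take $p=|b|$.
\end{proof}

\section{Decomposition of quantum loop modules}\label{QL}

\subl{QL10}
Let~$M$ be a finite-dimensional $\bu_q$-module and let $d\in\bz$. The quantum
loop module~$L(M;d)$ is the space $M\otimes\bk[t,t^{-1}]$, on
which~$\bu_q^e$ acts by
$$
x(w\otimes t^k)=xw\otimes t^{k+\deg\eta},\qquad
D(w\otimes t^k)=q^{d+k}\,w\otimes t^k,
$$
for $x\in\bu_q$ of weight~$\eta$. It is integrable. Its submodules are the
$\bu_q$-submodules that are graded by the powers of~$t$. They do not depend
on the scalar~$q^d$, so it is enough to study $L(M)=L(M;0)$. Multiplication
by~$t$ permutes the submodules and preserves inclusions.

\begin{thm}\label{loop}
Let~$M$ be a non-trivial finite-dimensional simple $\bu_q$-module. There are
a vector $v\in M$ and a unique integer $m>0$ such that
$$
L(M;d)=\bigoplus_{s=0}^{m-1}\bu_q^e(v\otimes t^s)
$$
and all the summands are simple. If $M=V(\bpi)$, then one can take
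$v=v_\bpi$, and~$m$ is the largest integer such that every~$\pi_i$ lies
in~$\bk[u^m]$.
\end{thm}

The trivial module has to be excluded, as it tacitly is in~\cite{CG}. Its
loop module is an infinite direct sum of one-dimensional modules.

\subl{QL20}
We begin by finding one simple submodule. The module~$M$ has a non-zero
weight, since otherwise all $E_i$ and~$F_i$ would act by zero and~$M$ would
be trivial.

\begin{lem}
Let $\lambda\ne0$ be a weight of~$M$. Some finite-dimensional subspace~$Y$
of~$L(M)$ has non-zero intersection with every non-zero submodule. Moreover,
$\bu_q^e(v\otimes1)$ is simple for some $v\in M_\lambda$.
\end{lem}

\begin{proof}
Take~$p$ from Lemma~\ref{P50}(iii) and put
$Y=\bigoplus_{0\le k<p}M_\lambda\otimes t^k$. A non-zero submodule~$N$ maps
onto the simple module~$M$ under $t\mapsto1$, so it has a weight
$\lambda+k\delta$. By Lemma~\ref{P50}(iii), applied to~$N$, we may assume
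that $0\le k<p$. Hence $N\cap Y\ne0$.

Choose $N\ne0$ with $\dim(N\cap Y)$ minimal. Every non-zero submodule of~$N$
then contains $N\cap Y$, so $N\cap Y$ generates a simple module. This module
contains a non-zero vector $v\otimes t^k$ with $v\in M_\lambda$, and we
multiply it by~$t^{-k}$.
\end{proof}

\subl{QL30}
The other summands are translates of the first.

\begin{proof}[Proof of Theorem~\ref{loop}]
Let $N=\bu_q^e(v\otimes1)$ be as in Lemma~\ref{QL20}. Each
$t^sN=\bu_q^e(v\otimes t^s)$ is simple and meets~$Y$. Hence there is a
largest~$m$, at most $\dim Y$, for which the sum
$$
N'=N+tN+\dots+t^{m-1}N
$$
is direct. The simple module~$t^mN$ meets~$N'$ and so lies in it. Thus
$tN'\subset N'$, and equality holds because both modules have length~$m$. It
follows that~$N'$ contains $v\otimes t^s$ for all $s\in\bz$. Since
$\bu_qv=M$, we get $N'=L(M)$. The integer~$m$ is unique, being the length
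of~$L(M)$.

For $M=V(\bpi)$ we choose $\lambda=\lambda_\bpi$, so that we may take
$v=v_\bpi$. The set
$$
\Gamma=\{k:v_\bpi\otimes t^k\in N\}=\{k:t^kN=N\}
$$
is a subgroup of~$\bz$. Each $v_\bpi\otimes t^k$ spans a weight space, and
hence lies in exactly one of the~$m$ summands. Therefore $\Gamma=m\bz$. On
the other hand, \eqref{tri} gives
$\bigoplus_kN_{\lambda+k\delta}=\bu_q(0)(v_\bpi\otimes1)$. On this
space~$P_{i,\pm k}$ acts as~$t^{\pm k}$ times the coefficient of~$u^k$
in~$\pi_i^\pm$. So~$\Gamma$ is generated by the exponents occurring in
the~$\pi_i^\pm$. The exponents in~$\pi_i^-$ are differences of exponents
in~$\pi_i$. Thus~$m$ is the greatest common divisor of the exponents
in $\pi_1,\dots,\pi_n$.
\end{proof}

\section{Classification of simple integrable modules}\label{C}

\subl{C10}
A saturated set that misses one weight misses a whole cone of weights. In
the following statement, sums may have repeated terms.

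\begin{lem}
Let~$\Omega$ be saturated and let $\nu\in\wh P\setminus\Omega$. Let~$S$ be a
set of real roots such that $\form{\nu+\eta}\eta>0$ for every non-empty
sum~$\eta$ of elements of~$S$. Then $\nu+\eta\notin\Omega$ for every
such~$\eta$.
\end{lem}

\begin{proof}
Otherwise choose $\eta=\beta_1+\dots+\beta_k$, with $\beta_j\in S$ and
$k\ge0$ minimal, such that $\nu+\eta\in\Omega$. Then $k>0$, so
$\form{\nu+\eta}{\beta_j}>0$ for some~$j$. Hence
$\nu+\eta-\beta_j\in\Omega$, contrary to the minimality of~$k$.
\end{proof}

\subl{C20}
Two choices of~$S$ give all the information about weights that we need.

\begin{prop}
Let $X\subset\wh P$ be a coset of~$\wh Q$ of level~$r$, and let~$\Omega$ be a
non-empty saturated subset of~$X$ with $\Omega\ne X$.
\begin{enumerate}
\item If $r>0$, there is $\lambda\in\Omega\cap\wh P^+$ such that
$\lambda+\alpha_i\notin\Omega$ for all $i\in\hat I$.
\item If $r=0$, the set $\overline\Omega=\{\bar\mu:\mu\in\Omega\}$ is finite.
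\end{enumerate}
\end{prop}

\begin{proof}
The set $X\setminus\Omega$ is non-empty and $\wh W$-stable.

(i) By~$2^\circ$ of~\ref{P10}, there is a dominant $\nu\in X\setminus\Omega$.
For $0\ne\eta\in\wh Q^+$, both $\form\nu\eta$ and~$\form\eta\eta$ are
non-negative. If the second vanishes, then~$\eta$ is a positive multiple
of~$\delta$, and the first is positive. Lemma~\ref{C10}, with
$S=\{\alpha_i:i\in\hat I\}$, therefore gives
$$
\Omega\cap(\nu+\wh Q^+)=\emptyset.
$$
Recall that $\delta=\sum_ir_i\alpha_i$ with all $r_i>0$. Hence, for each
$\mu\in X$ and all large~$k$, the element $\mu+k\delta$ lies in
$\nu+\wh Q^+$, and so not in~$\Omega$. The dominant elements of~$X$ lie on
finitely many lines $\mu+\bz\delta$, because they satisfy
$\sum_ir_i\form\mu{\alpha_i}=r$. Thus the integer $\hgt(\mu-\nu)$ is bounded
above for $\mu\in\Omega\cap\wh P^+$. Let its maximum be attained
at~$\lambda$. By~$2^\circ$ this is also its maximum on all of~$\Omega$, so no
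$\lambda+\alpha_i$ lies in~$\Omega$.

(ii) Using~$W$, choose $\nu\in X\setminus\Omega$ with $\bar\nu\in P^+$. Take
$S=\{\alpha_i+k\delta:i\in I,\ k\in\bz\}$. The non-empty sums of elements
of~$S$ are exactly the $\eta\in\wh Q$ with $0\ne\bar\eta\in Q^+$, and they
satisfy
$$
\form{\nu+\eta}\eta=\form{\bar\nu}{\bar\eta}+\form{\bar\eta}{\bar\eta}>0.
$$
By Lemma~\ref{C10}, the set~$\overline\Omega$ does not meet
$\bar\nu+(Q^+\setminus\{0\})$. By~$3^\circ$, the latter set contains all but
finitely many dominant elements of $\bar\nu+Q$. Hence
$\overline\Omega\cap P^+$ is finite, and so is
$\overline\Omega=W(\overline\Omega\cap P^+)$.
\end{proof}

\subl{C30}
At level zero it remains to construct a finite-dimensional module.

\begin{prop}
Let~$V$ be a simple integrable $\bu_q^e$-module with finite-dimensional
weight spaces. Assume that $\overline{\Omega(V)}$ is finite and $\dim V>1$.
Then~$V$ embeds in~$L(M)$ for some non-trivial finite-dimensional simple
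$\bu_q$-module~$M$.
\end{prop}

\begin{proof}
If $\overline{\Omega(V)}=\{0\}$, then all $E_i$ and~$F_i$ act by zero and
$\dim V=1$. So $\overline{\Omega(V)}$ contains a non-zero dominant weight,
whose height is positive by~$3^\circ$. Let~$\lambda$ be an element of largest
height in~$\overline{\Omega(V)}$. Then $\lambda\ne0$, and all the~$x^+_{i,k}$
kill
$$
T=\bigoplus_{k\in\bz}V_{\lambda+k\delta}.
$$
By~\eqref{tri}, an element of~$\bu_q$ whose weight lies in~$\bz\delta$ acts
on~$T$ as an element of the commutative algebra~$\bu_q(0)$. Hence any two
such elements commute on~$T$.

By Lemma~\ref{P50}(iii), there are non-zero vectors
$v\in V_{\lambda+k\delta}$ and $v'\in V_{\lambda+(k+p)\delta}$ for some~$k$
and some $p>0$. We claim that they have the same annihilator in~$\bu_q$. Both
annihilators are graded by~$\wh Q$. Since~$V$ is simple, $v'=hv$ for some
$h\in\bu_q$ of weight~$p\delta$. Suppose that $xv=0$ and $xv'\ne0$,
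where~$x$ has weight~$\eta$. By simplicity again, $yxv'=v'$ for some
$y\in\bu_q$ of weight~$-\eta$. As $yx$ and~$h$ commute on~$T$, we obtain
$$
v'=yxhv=hyxv=0,
$$
a contradiction. Exchanging $v$ and~$v'$ gives the opposite inclusion, and
the claim follows.

Consequently $z(xv)=xv'$ defines an automorphism~$z$ of the
$\bu_q$-module~$V$, and $zV_\mu=V_{\mu+p\delta}$ for all~$\mu$. Therefore
$$
V=\bigoplus_{j\in\bz}z^jB,\qquad\text{where }
B=\bigoplus_{0\le\deg\mu<p}V_\mu .
$$
The space~$B$ is non-zero, and it is finite-dimensional by our hypotheses.
The $\bu_q$-module $V/(z-1)V$ is isomorphic to~$B$ as a vector space, so it
has a finite-dimensional simple quotient~$M$. Let $f:V\to M$ be the resulting
surjection. Then
$$
w\longmapsto f(w)\otimes t^{\deg\mu}\qquad(w\in V_\mu)
$$
is a non-zero homomorphism of $\bu_q^e$-modules $V\to L(M)$. It is injective
because~$V$ is simple. In particular~$\lambda$ is a weight of~$M$, so~$M$ is
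non-trivial.
\end{proof}

\subl{C40}
We can now deduce the theorem of Chari and Greenstein.

\begin{thm}\label{main}
Assume that\/~$\bk$ is algebraically closed. Let~$V$ be a simple integrable
$\wh\bu_q$-module of type~$1$ with finite-dimensional weight spaces and with
$\dim V>1$. Let~$C$ act on~$V$ by~$q^r$.
\begin{enumerate}
\item If $r>0$, then $V\cong\wh V(\lambda)$ for some $\lambda\in\wh P^+$.
\item If $r=0$, then~$V$ is isomorphic to a simple direct summand of
$L(V(\bpi);d)$, for some $n$-tuple~$\bpi$ of polynomials with constant
term~$1$ and some $d\in\bz$. One can take $d=0$.
\item If $r<0$, then $V\cong\wh V(\lambda)^\#$ for some $\lambda\in\wh P^+$.
\end{enumerate}
\end{thm}

\begin{proof}
By parts (i) and~(ii) of Lemma~\ref{P50}, $\Omega(V)$ is a saturated proper
subset of a coset of~$\wh Q$ of level~$r$.

(i) Take~$\lambda$ from Proposition~\ref{C20}(i). All the~$E_i$
kill~$V_\lambda$, so $V\cong\wh V(\lambda)$.

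(ii) By Propositions~\ref{C20}(ii) and~\ref{C30}, $V$ embeds in~$L(M)$
with~$M$ non-trivial, simple and finite-dimensional. It is then isomorphic to
one of the summands in Theorem~\ref{loop}. Finally, $M\cong V(\bpi)$ for
some~$\bpi$ by Theorem~\ref{fd}.

(iii) The set~$-\Omega(V)$ is also saturated, and its level is positive.
Proposition~\ref{C20}(i) gives $\lambda\in\wh P^+$ such that~$V_{-\lambda}$
is non-zero and is killed by all the~$F_i$. Hence $V\cong\wh V(\lambda)^\#$.
\end{proof}

\begin{rem}
Algebraic closure was used only to write $M\cong V(\bpi)$. With an
unspecified finite-dimensional simple module in place of~$V(\bpi)$, the
theorem holds over each of our fields, including~$\bc(q)$.
\end{rem}

\subl{C50}
In parts (i) and~(iii), the hypothesis on weight spaces entered only through
Lemma~\ref{P50}(ii), which involves a single space~$V_\mu$, possibly zero.
The same proof therefore gives a stronger statement.

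\begin{cor}
Let~$V$ be a simple integrable $\wh\bu_q$-module of non-zero level, and
let~$X$ be the coset of~$\wh Q$ containing its weights. Either~$V$ is
isomorphic to $\wh V(\lambda)$ or~$\wh V(\lambda)^\#$ for some
$\lambda\in\wh P^+$, or $\dim V_\mu=\infty$ for every $\mu\in X$.\qed
\end{cor}

\end{document}
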